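\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\one{\mathbf{1}}
\newcommand\be{\mathbf{e}}
\newcommand\fS{\mathfrak{S}}
\newcommand\cE{\mathcal{E}}
\newcommand\cN{\mathcal{N}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\Par{\mathit{Par}}
\newcommand\APar{\mathit{APar}}
\newcommand\Heis{\mathit{Heis}}
\newcommand\alt{\mathrm{alt}}
\newcommand\V{\mathsf{V}}
\newcommand\up{{\uparrow}}
\newcommand\dn{{\downarrow}}
\newcommand\ccw{{\circlearrowleft}}
\newcommand\cw{{\circlearrowright}}
\newcommand\mor[3]{\langle #1\,|\,#2\rangle_{#3}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
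\tikzset{anchorbase/.style={baseline={([yshift=-0.5ex]current bounding box.center)}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{eg}[theo]{Example}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title{Affine group partition categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nyobe Likeng and Savage embedded the partition category $\Par(G)$ of a finite group $G$ into the group Heisenberg category. We determine the full monoidal subcategory in which this embedding lands. Over any commutative ring, it is obtained from $\Par(G)$ by adjoining one morphism subject to three relations, and its morphism spaces have bases indexed by partial permutations. For the trivial group, this gives a presentation of the affine partition category of Brundan and Vargas. We then lift the restrictions on the algebra and the central charge: in characteristic zero, we give an explicit finite presentation of the alternating part of the Heisenberg category of any symmetric Frobenius algebra at any central charge.
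\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tensoring a representation of the symmetric group $\fS_n$ with the permutation module has the same effect as restricting it to $\fS_{n-1}$ and inducing it back. Each of these operations has a diagrammatic calculus independent of $n$. The first leads to the \emph{partition category}, and so to Deligne's interpolating categories \cite{Del07}. The second leads to Khovanov's \emph{Heisenberg category} \cite{Kho14}, which is generated by objects $\up$ and $\dn$. Nyobe Likeng and Savage \cite{NS21a} showed that the former embeds in the latter. In \cite{NS21b} they extended this to wreath products. For a finite group $G$, they presented a \emph{group partition category} $\Par(G)$ by generators and relations and constructed a faithful monoidal functor
\[
  \Psi \colon \Par(G) \to \Heis(G)
\]
to the group Heisenberg category, taking the generating object to $\up\dn$.

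The functor $\Psi$ is not full, and the morphisms it misses are important. Let $\Heis_{\up\dn}(G)$ be the full monoidal subcategory generated by $\up\dn$. For trivial $G$, Brundan and Vargas \cite{BV22} defined the \emph{affine partition category} as the subcategory generated by the image of $\Psi$ and certain further morphisms, which recover the Jucys--Murphy elements of partition algebras. They did not give a presentation of it; see \cite[Rem.~4.12]{BV22}. Creedon and De Visscher \cite{CDV21} proved that it is all of $\Heis_{\up\dn}(\{1\})$, so that it inherits Khovanov's bases. They also defined algebras by generators and relations that surject onto its endomorphism algebras, leaving injectivity open. To our knowledge, no complete set of relations for $\Heis_{\up\dn}(G)$ was known, even for trivial $G$.

Our first goal is to strengthen the embedding theorem of \cite{NS21b} to an isomorphism. We define the \emph{affine group partition category} $\APar(G)$ by adjoining to $\Par(G)$ a single morphism $\theta$, which plays the role of a transposition, subject to three relations (Definition~\ref{APardef}). Its morphism spaces have bases indexed by \emph{affine $G$-partitions} (Theorem~\ref{basis}). We then prove that, over any commutative ring, $\Psi$ extends to an isomorphism
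\[
  \APar(G) \xrightarrow{\ \cong\ } \Heis_{\up\dn}(G)
\]
(Theorem~\ref{main}). The image of $\Psi$ is spanned by an explicit subset of the basis (Corollary~\ref{image}).

The category $\Heis(G)$ is a specialization of one member of a large family, the \emph{Frobenius Heisenberg categories} $\Heis_k(A)$, which depend on a Frobenius algebra $A$ and a central charge $k \in \Z$ \cite{RS17,Bru18,Sav19,BSW21}. Our second goal is to solve the same problem across this family. For every symmetric Frobenius algebra $A$ over a field of characteristic zero and every $k$, we give an explicit finite presentation of the \emph{alternating part} of $\Heis_k(A)$ (Theorem~\ref{general}). This is the $2$-category of all morphisms between words in which $\up$ and $\dn$ alternate. It contains the full monoidal subcategories generated by $\up\dn$ and by $\dn\up$. The main generator is a triple crossing.

Several of the ideas we use come from elsewhere. Affine $G$-partitions are a marked, wreath product version of the partial permutations of Ivanov and Kerov \cite{IK01}, whose relation to closed Heisenberg diagrams was found in \cite{KLM19}. The image of $\theta$ is built from the canonical projection $\fS_n \to \fS_{n-1}$ of \cite{KOV04}. Triple crossings generate the alternating part of the HOMFLYPT skein theory \cite{Jon99}, and for $A=\kk$, $k=-1$, they appear among the generators in \cite{BV22,CDV21}. Our spanning argument for general $A$ and $k$ rests on Thurston's theorem on triple diagrams \cite{Thu17}, which was used for planar algebras in \cite{JLR16}. Linear independence in that setting rests on the basis theorem of \cite{BSW21}, and this is our only reason for assuming characteristic zero. We do not treat superalgebras or quantum Heisenberg categories. Since our presentations are of categories, they do not settle the question of \cite{CDV21} about individual algebras.

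Section~\ref{sec:wreath} contains preliminaries. We define $\APar(G)$ in Section~\ref{sec:APar} and use its action on modules to prove the basis theorem in Section~\ref{sec:action}. Section~\ref{sec:Heis} gives spanning sets in $\Heis(G)$, and Section~\ref{sec:iso} proves the isomorphism theorem. Sections~\ref{sec:Frob} and~\ref{sec:triple} deal with arbitrary $A$ and $k$.

\section{Wreath products and partitions}\label{sec:wreath}

In Sections~\ref{sec:wreath}--\ref{sec:iso}, $G$ is a finite group. The categories in these sections are defined by relations with integer coefficients. Their versions over a commutative ring $\kk$ are therefore obtained from those over $\Z$ by extending scalars, and we work over $\Z$ unless $\kk$ is mentioned.

Let $X_n$ be the free right $G$-set with orbit representatives $e_1,\dotsc,e_n$. Its automorphism group is the wreath product $G_n = G^n \rtimes \fS_n$. It is generated by the transpositions $s_i$ of $e_i$ and $e_{i+1}$, and the elements $g^{(i)}$ sending $e_i$ to $e_i g$ and fixing the other $e_j$.

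Let $X_n^{(N)}$ be the set of injective $G$-maps $u \colon X_N \to X_n$. Such a map induces a homomorphism $u_* \colon G_N \to G_n$, where $u_*(w)$ is the identity off the image of $u$. We apply $u$ to tuples entrywise, and we put $\be = (e_1,\dotsc,e_N)$. A tuple $a \in X_N^m$ is \emph{full} if it meets every $G$-orbit. Choose one full tuple from each $G_N$-orbit of full tuples, for all $N \le m$, and call these the \emph{types} of length $m$. Every element of $X_n^m$ equals $u(a)$ for a unique type $a$ and a unique injective $u$.

For $x,y \in X_n$, define $\sigma_{x,y} \in G_n$ as follows. It sends $yg$ to $xg$ for all $g \in G$. If $x$ and $y$ lie in different orbits, it also sends $xg$ to $yg$. It fixes all other points. Note that $\gamma \sigma_{x,y} \gamma^{-1} = \sigma_{\gamma x,\gamma y}$ for $\gamma \in G_n$. The next lemma is a variant of the classical presentation of $\fS_N$ by all transpositions.

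\begin{lem}\label{group}
Suppose that elements $\theta_{a,b}$, $a,b \in X_N$, of a monoid $C$ satisfy
\begin{gather}
  \theta_{a,b}\theta_{b,a} = 1, \qquad
  \theta_{a,b}\theta_{b,c} = \theta_{a,c} \quad \text{if $a,b,c$ lie in one orbit}, \label{gp1}\\
  \theta_{a,b}\theta_{a',b'} = \theta_{\sigma a',\sigma b'}\theta_{a,b}, \quad \text{where } \sigma = \sigma_{a,b}. \label{gp2}
\end{gather}
Then there is a unique homomorphism $\rho \colon G_N \to C$ with $\rho(\sigma_{a,b}) = \theta_{a,b}$ for all $a,b$.
\end{lem}

\begin{proof}
The $\theta_{a,b}$ are invertible. If $a,b$ lie in different orbits, then \eqref{gp2} with $(a',b')=(a,b)$ gives $\theta_{a,b}=\theta_{b,a}$, so this element squares to $1$. Put $S_i = \theta_{e_i,e_{i+1}}$ and $T_i(g) = \theta_{e_ig,e_i}$. By \eqref{gp2},
\[
  S_iS_{i+1}S_i = \theta_{e_i,e_{i+2}} = S_{i+1}S_iS_{i+1}, \qquad S_iT_j(g)S_i = T_{s_i(j)}(g).
\]
For the same reason, $S_i$ and $S_j$ commute for $|i-j|>1$, and $T_i(g)$ and $T_j(h)$ commute for $i \ne j$. Finally,
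$T_i(g)T_i(h) = \theta_{e_igh,e_ig}\theta_{e_ig,e_i} = T_i(gh)$.
These are defining relations for $G_N$, so there is a homomorphism $\rho$ with $s_i \mapsto S_i$ and $g^{(i)} \mapsto T_i(g)$. By \eqref{gp2}, we have $\rho(\gamma)\theta_{a,b}\rho(\gamma)^{-1} = \theta_{\gamma a,\gamma b}$ for all $\gamma$. Every pair $(a,b)$ is in the $G_N$-orbit of $(e_1,e_2)$ or of some $(e_1g,e_1)$. Hence $\rho(\sigma_{a,b}) = \theta_{a,b}$. Uniqueness is clear.
\end{proof}

The category $\Par(G)$ of \cite[Def.~4.1]{NS21b} is a strict monoidal category generated by an object $\V$, a merge, a split, a crossing, a unit $\eta$, a counit $\varepsilon$, and a token for each $g \in G$. The object $\V$ is self-dual. We abbreviate $\V^{\otimes m}$ to $\V^m$, and we use the following facts from \cite[Th.~4.4, Rem.~4.5, Th.~5.1, Prop.~5.2, Th.~5.4]{NS21b}.

The space $\Hom(\V^m,\V^l)$ is free over the polynomial ring $\Z[\lambda]$, where $\lambda = \varepsilon\eta$. It has a basis of \emph{$G$-partition diagrams}, one for each type $(a,b) \in X_N^m \times X_N^l$ of length $m+l$. There are monoidal functors $\Phi_n$ to $G_n$-modules, sending $\V$ to $V_n := \Z X_n$ and $\lambda$ to $n|G|$. The diagram indexed by $(a,b)$ acts by
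\begin{equation}\label{diagact}
  x \mapsto \sum_{u \,:\, u(a)=x} u(b), \qquad x \in X_n^m,
\end{equation}
where $u$ runs over \emph{all} $G$-maps $X_N \to X_n$. For $n \ge m+l$, these operators are linearly independent. A nonzero polynomial has finitely many roots, so the $\Phi_n$ are jointly faithful. Thus \emph{identities in $\Par(G)$ can be checked on the sets $X_n$}. We will often do so without comment.

\begin{lem}\label{bracket}
For any $a \in X_N^m$ and $b \in X_N^l$, there is a unique morphism $\mor{b}{a}{N} \colon \V^m \to \V^l$ in $\Par(G)$ that acts, for all $n$, by the sum \eqref{diagact} restricted to $u \in X_n^{(N)}$. These morphisms span $\Hom(\V^m,\V^l)$.
\end{lem}

\begin{proof}
If $(a,b)$ misses $j$ orbits, then the unrestricted sum is the action of $\lambda^j$ times a $G$-partition diagram. Sort its terms by the type of $u(\be)$. This expresses it as the restricted sum plus restricted sums with smaller $N$. Existence follows by induction on $N$, and the same identities give spanning.
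\end{proof}

Suppose that maps $f \colon X_n^m \to X_n^l$, $n \in \N$, satisfy $f(u(a)) = u(b_a)$ for each type $a$ and all injective $u$, where $b_a$ depends only on $a$. Then they give the action of $\sum_a \mor{b_a}{a}{N}$. We denote this morphism of $\Par(G)$ by $[x \mapsto f(x)]$.

\section{Affine group partition categories}\label{sec:APar}

\begin{defin}\label{APardef}
The \emph{affine group partition category} $\APar(G)$ is the strict linear monoidal category obtained from $\Par(G)$ by adjoining a morphism $\theta \colon \V \otimes \V \to \one$ subject to the relations
\begin{align}
  \theta \otimes 1_\V &= (1_\V \otimes \theta) \circ [(x,y,z) \mapsto (\sigma_{x,y}z,x,y)], \label{R1}\\
  (\theta \otimes \theta) \circ [(x,y) \mapsto (x,y,y,x)] &= \varepsilon \otimes \varepsilon, \label{R2}\\
  (\theta \otimes \theta) \circ [x \mapsto (x,xg,xg,xh)] &= \theta \circ [x \mapsto (x,xh)], \qquad g,h \in G. \label{R3}
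\end{align}
\end{defin}

\begin{eg}
For trivial $G$, we have $\sigma_{x,y}z = z + \delta_{z,x}(y-x) + \delta_{z,y}(x-y)$ in $V_n$. Thus the bracket in \eqref{R1} is a signed sum of five partition diagrams. Given \eqref{R2}, relation \eqref{R3} says that $\theta$ composed with the split is $\varepsilon$.
\end{eg}

Let $C_N$ be the set of $\varphi \in \Hom_{\APar(G)}(\V^N,\one)$ with $\varphi \circ \mor{\be}{\be}{N} = \varphi$. It is a ring under the product
\[
  \varphi * \psi := (\varphi \otimes \psi) \circ \mor{\be,\be}{\be}{N},
\]
with unit $\mor{\varnothing}{\be}{N}$, because the diagonal map of $X_n^{(N)}$ is coassociative and counital. For $a,b \in X_N$, put $\theta_{a,b} := \theta \circ \mor{a,b}{\be}{N} \in C_N$. Then
\begin{equation}\label{conv}
  \theta^{\otimes j} \circ \mor{a_1,b_1,\dotsc,a_j,b_j}{\be}{N} = \theta_{a_1,b_1} * \dotsb * \theta_{a_j,b_j}.
\end{equation}

\begin{lem}
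There is a homomorphism $\rho_N \colon G_N \to C_N^\times$ with $\rho_N(\sigma_{a,b}) = \theta_{a,b}$.
\end{lem}

\begin{proof}
Relations \eqref{R2} and \eqref{R3} give \eqref{gp1}. Put $\sigma = \sigma_{a,b}$. Two applications of \eqref{R1} give
\[
  (\theta \otimes 1_{\V^2}) \circ \mor{a,b,a',b'}{\be}{N} = (1_{\V^2} \otimes \theta) \circ \mor{\sigma a',\sigma b',a,b}{\be}{N}.
\]
Composing with $\theta$ and using the interchange law gives \eqref{gp2}. Now apply Lemma~\ref{group}.
\end{proof}

\begin{defin}
An \emph{affine $G$-partition} of length $m$ is a triple $(N,w,a)$ with $N \in \N$, $w \in G_N$, and $a \in X_N^m$, taken up to the equivalence $(N,w,a) \sim (N,\gamma w\gamma^{-1},\gamma a)$ for $\gamma \in G_N$. We associate to it the morphism
\[
  D_{N,w,a} := \rho_N(w) \circ \mor{\be}{a}{N} \colon \V^m \to \one.
\]
\end{defin}

This morphism depends only on the equivalence class. Indeed, precomposition with $\mor{\gamma\be}{\be}{N}$ is a ring automorphism of $C_N$ taking $\theta_{b,b'}$ to $\theta_{\gamma b,\gamma b'}$. So it takes $\rho_N(w)$ to $\rho_N(\gamma w \gamma^{-1})$, while $\mor{\gamma\be}{\be}{N} \circ \mor{\be}{\gamma a}{N} = \mor{\be}{a}{N}$.

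\begin{theo}\label{basis}
Over any commutative ring $\kk$, the morphisms $D_{N,w,a}$, indexed by the affine $G$-partitions of length $m$, form a basis of $\Hom_{\APar(G)}(\V^m,\one)$.
\end{theo}

Since $\V$ is self-dual, this gives a basis of every morphism space. It suffices to prove the theorem over $\Z$. We prove spanning now and linear independence in the next section.

\begin{prop}\label{span}
The $D_{N,w,a}$ span $\Hom_{\APar(G)}(\V^m,\one)$.
\end{prop}

\begin{proof}
By \eqref{R1}, any morphism $1 \otimes \theta \otimes 1$ can be written as $(1 \otimes \theta) \circ f$ with $f$ in $\Par(G)$. By the interchange law, $f' \circ (1 \otimes \theta^{\otimes j}) = (1 \otimes \theta^{\otimes j}) \circ (f' \otimes 1_{\V^{2j}})$ for any $f'$. Hence every morphism $\V^m \to \one$ is a sum of morphisms $\theta^{\otimes j} \circ f$ with $f$ in $\Par(G)$. By Lemma~\ref{bracket}, we may take $f = \mor{b}{a}{N} = \mor{b}{\be}{N} \circ \mor{\be}{a}{N}$. Then \eqref{conv} gives $\theta^{\otimes j} \circ f = D_{N,w,a}$, where $w = \sigma_{b_1,b_2} \dotsm \sigma_{b_{2j-1},b_{2j}}$.
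\end{proof}

\section{Categorical action}\label{sec:action}

Let $\cE$ be the strict monoidal category with objects $m \in \N$, in which a morphism $m \to l$ is a family, indexed by $n \in \N$, of natural transformations $V_n^{\otimes m} \otimes - \to V_n^{\otimes l} \otimes -$ of endofunctors of the category of $\Z G_n$-modules. The tensor product is horizontal composition. Below, $v$ denotes an element of a $\Z G_n$-module $M$.

\begin{prop}\label{action}
There is a strict monoidal functor $F \colon \APar(G) \to \cE$ such that $F(f) = \Phi_n(f) \otimes 1_M$ for $f$ in $\Par(G)$, and
\[
  F(\theta)(x \otimes y \otimes v) = \sigma_{x,y}v.
\]
It sends $D_{N,w,a}$ to the natural transformation
\begin{equation}\label{phi}
  \varphi_{N,w,a} \colon x \otimes v \mapsto \sum_{u \in X_n^{(N)},\ u(a)=x} u_*(w)\,v, \qquad x \in X_n^m.
\end{equation}
The $\varphi_{N,w,a}$, indexed by the affine $G$-partitions of length $m$, are linearly independent.
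\end{prop}

\begin{proof}
The map $F(\theta)$ is $G_n$-equivariant and natural in $M$. Both sides of \eqref{R1} act by $x \otimes y \otimes z \otimes v \mapsto \sigma_{x,y}z \otimes \sigma_{x,y}v$. Relations \eqref{R2} and \eqref{R3} hold because the $\sigma_{x,y}$ satisfy \eqref{gp1}. Formula \eqref{phi} follows from $u_*(\sigma_{a,b}) = \sigma_{u(a),u(b)}$.

Call an orbit of $X_N$ \emph{idle} if $a$ misses it and $w$ fixes it pointwise. Deleting all the idle orbits, say $j$ of them, leaves a \emph{reduced} triple $(N_0,w_0,a)$, and
\begin{equation}\label{idle}
  \varphi_{N,w,a} = |G|^j (n-N_0)(n-N_0-1) \dotsm (n-N_0-j+1)\, \varphi_{N_0,w_0,a}.
\end{equation}
Evaluating on the regular module, we view $\varphi_{N_0,w_0,a}$ as a function $X_n^m \times G_n \to \N$. It is nonzero for $n \ge N_0$. A point $(x,\gamma)$ of its support determines $(N_0,w_0,a)$ up to equivalence: take the union of the orbits of $X_n$ that meet $x$ or are not fixed pointwise by $\gamma$. So inequivalent reduced triples have disjoint supports. For a fixed reduced triple, the coefficients in \eqref{idle} are polynomials in $n$ of distinct degrees. Linear independence follows.
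\end{proof}

This completes the proof of Theorem~\ref{basis}. It also shows that $F$ is faithful.

\section{The group Heisenberg category}\label{sec:Heis}

We write objects of Heisenberg categories as words in $\up$ and $\dn$. For a morphism $f$, we let $f_i$ denote $1 \otimes f \otimes 1$ with $i-1$ strands to the left of $f$. Juxtaposition denotes composition.

The category $\Heis(G)$ of \cite[Def.~6.1]{NS21b} is generated by a crossing $s \in \End(\up\up)$, tokens $g \in \End(\up)$ for $g \in G$, and cups and caps
\[
  c \colon \one \to \dn\up, \qquad d \colon \up\dn \to \one, \qquad c' \colon \one \to \up\dn, \qquad d' \colon \dn\up \to \one.
\]
It is strictly pivotal, so diagrams are invariant under isotopy. The rotations of $s$ are
\[
  \iota := d_3s_2c_1 \colon \up\dn \to \dn\up, \qquad p := d'_1s_2c'_3 \colon \dn\up \to \up\dn, \qquad \bar s \in \End(\dn\dn).
\]
Crossings and tokens satisfy the relations of $G_N$. Thus each $w \in G_N$ gives an endomorphism $w$ of $\up^N$, with $g^{(i)}$ giving $g_i$. We denote its rotation by $\bar w \in \End(\dn^N)$. The remaining relations are
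\begin{equation}\label{HG}
  p\iota = 1, \qquad \iota p = 1 - \sum_{g \in G} g_2\, c\, d' g_2^{-1}, \qquad pc = 0, \qquad d'g_2c = \delta_{g,1}.
\end{equation}
Isotopy and the braid relation give
\begin{equation}\label{pitch}
  \iota_1c_2 = s_2c_1, \quad p_2c'_1 = s_1c'_2, \quad d_1\iota_2 = d_2s_1, \quad d'_2p_1 = d'_1s_2, \quad s_2\iota_1\iota_2 = \iota_1\iota_2s_1,
\end{equation}
together with their rotations.

Call a word \emph{normal} if it has the form $\up^a\dn^b$. By \eqref{HG}, $\dn\up$ is the direct sum of $\up\dn$ and $|G|$ copies of $\one$, with inclusions $\iota$, $g_2c$ and projections $p$, $d'g_2^{-1}$. Repeated use of this decomposes any word into normal words. Distinct occurrences of $\dn\up$ in a word are disjoint, so the result does not depend on the order of the steps. We call the resulting inclusions and projections \emph{standard}.

The next two results are a form of the spanning half of the basis theorems in \cite{Kho14,BSW21}. We include proofs because we need them over $\Z$.

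\begin{lem}\label{normal}
Every morphism between normal words lies in the linear subcategory $\cN$ generated by the morphisms
\[
  w \otimes 1_{\dn^b} \ (w \in G_a), \qquad 1_{\up^a} \otimes \bar w \ (w \in G_b), \qquad 1_{\up^a} \otimes d \otimes 1_{\dn^b}, \qquad 1_{\up^a} \otimes c' \otimes 1_{\dn^b}.
\]
\end{lem}

\begin{proof}
Call a morphism $f$ between words \emph{good} if $\pi f j \in \cN$ for all standard inclusions $j$ and standard projections $\pi$. Good morphisms are closed under linear combinations and composition. Standard inclusions and projections are good, even after tensoring with identities. If $f$ is good, then so are $1_\up \otimes f$ and $f \otimes 1_\dn$.

We claim that $1_\dn \otimes f$ is also good. Writing $f = \sum j'(\pi' f j)\pi$, we may assume that $f$ is a generator of $\cN$. The standard inclusions into $\dn\up^a$ are $\iota_1 \dotsm \iota_a$ and $\iota_1 \dotsm \iota_{i-1}g_{i+1}c_i$ for $1 \le i \le a$ and $g \in G$. By \eqref{pitch} and token slides, the composite of $1_\dn \otimes w$ with one of these is another one, precomposed with an element of $G_a$ or $G_{a-1}$. This handles the first generator. For the other three, decomposing $\dn\up^a$ first reduces us to $a=0$. The case of $\bar w$ is then immediate. For $d$ and $c'$, we have $d_2\iota_1 = d_1\bar s_2$ and $p_1c'_2 = \bar s_2c'_1$, while $d_2g_2c_1$ and $d'_1g_2c'_2$ are downward tokens. This proves the claim.

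Rotation through $180^\circ$ preserves $\cN$ and interchanges standard inclusions and projections. So $f \otimes 1_\up$ is good as well. All generators of $\Heis(G)$ are good, and hence all morphisms are.
\end{proof}

For $f \in \End(\up^{r+1})$, let $\Tr f := d_{r+1}(f \otimes 1_\dn)c'_{r+1} \in \End(\up^r)$. Let $d^{(r)} \colon \up^r\dn^r \to \one$ consist of $r$ nested caps. For $N \ge r$ and $w \in G_N$, put
\[
  K_{r,w} := d^{(r)} \big( \Tr^{N-r}(w) \otimes 1_{\dn^r} \big) \colon \up^r\dn^r \to \one.
\]
By isotopy, $K_{r,w}$ is unchanged when $w$ is conjugated by the pointwise stabilizer of $X_r \subseteq X_N$.

\begin{prop}\label{Hspan}
The $K_{r,w}$ span $\Hom_{\Heis(G)}(\up^r\dn^r,\one)$.
\end{prop}

\begin{proof}
Let $T_r \subseteq \End(\up^r)$ be the span of the $\Tr^{N-r}(w)$. Under the bijections $f \mapsto d^{(r)}(f \otimes 1)$, precomposition with the four generators of $\cN$ becomes $f \mapsto fw$, $f \mapsto wf$, $f \mapsto f \otimes 1_\up$, and $f \mapsto \Tr f$. Since $1_\one \in T_0$, Lemma~\ref{normal} reduces us to showing that these operations preserve $\bigoplus_r T_r$. Only the third is not obvious. For $f \in \End(\up^{r+1})$, apply the second relation in \eqref{HG} to the last two strands of $(\Tr f) \otimes 1_\up$. Using \eqref{pitch}, we get
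\[
  (\Tr f) \otimes 1_\up = \Tr\big( s_{r+1}(f \otimes 1_\up)s_{r+1} \big) + \sum_{g \in G} g_{r+1} f g_{r+1}^{-1}.
\]
Induction on $N-r$ now gives $\Tr^{N-r}(w) \otimes 1_\up \in T_{r+1}$.
\end{proof}

\section{The isomorphism}\label{sec:iso}

The functor $\Psi$ of \cite[Th.~7.1]{NS21b} sends $\V$ to $\up\dn$. It sends the merge, split, unit, and counit to $d'_2$, $c_2$, $c'$, and $d$. We will need only one further property of it, recalled in \eqref{compat} below.

\begin{theo}\label{main}
Over any commutative ring $\kk$, the functor $\Psi$ extends to an isomorphism of strict $\kk$-linear monoidal categories $\widehat\Psi \colon \APar(G) \to \Heis_{\up\dn}(G)$, with
\[
  \widehat\Psi(\theta) = d_1\Big( d_2p_2 + \sum_{g \in G} d'_2g_3 \Big)
  =
  \begin{tikzpicture}[anchorbase]
    \draw[->] (0,0) to[out=up,in=up,looseness=2] (1.5,0);
    \draw[->] (1,0) to[out=up,in=down] (0.6,0.4) to[out=up,in=up,looseness=2] (0.9,0.4) to[out=down,in=up] (0.5,0);
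  \end{tikzpicture}
  \ + \sum_{g \in G}\
  \begin{tikzpicture}[anchorbase]
    \draw[->] (0,0) to[out=up,in=up,looseness=2] (1.5,0);
    \draw[->] (1,0) -- (1,0.1) arc(0:180:0.25) -- (0.5,0);
    \filldraw[blue] (0.75,0.35) circle (1.5pt) node[anchor=south] {$\scriptstyle g$};
  \end{tikzpicture}
  \ .
\]
\end{theo}

We will prove this over $\Z$ by embedding both categories in $\cE$ with the same image.

Put $R_n = \Z G_n$. Recall the action $\Theta$ of $\Heis(G)$ from \cite[\S8]{NS21b}, in which $\up$ and $\dn$ act by induction and restriction. We label the regions of a diagram by integers, so that the label drops by one on crossing $\up$ from left to right. When the leftmost region is labelled $n$, the generators act by the following bimodule maps.
\begin{itemize}
  \item The crossing $s$ and the token $g$ are right multiplication by $s_{n-1}$ and $(g^{(n)})^{-1}$.
  \item The cap $d \colon R_n \otimes_{R_{n-1}} R_n \to R_n$ is multiplication, and $c'$ sends $1$ to $\sum_{\beta \in G_n/G_{n-1}} \beta \otimes \beta^{-1}$.
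  \item The cup $c \colon R_n \to R_{n+1}$ is inclusion, and $d'$ is the left inverse of $c$ that kills $G_{n+1} \setminus G_n$.
  \item The crossing $\iota$ sends $\alpha \otimes \beta$ to $\alpha s_n \beta$, and $p$ is the left inverse of $\iota$ that kills $G \times G_n$.
\end{itemize}
Define $u_0 \in X_n^{(r)}$ by $u_0(e_i) = e_{n+1-i}$. We identify
\begin{equation}\label{ident}
  \Theta(\up^r\dn^r)M = R_n \otimes_{R_{n-r}} M \cong \Z X_n^{(r)} \otimes M, \qquad \gamma \otimes v \mapsto \gamma u_0 \otimes \gamma v.
\end{equation}
The case $r=1$ identifies $\Theta(\up\dn)$ with $V_n \otimes -$. Iterating it identifies $\Theta((\up\dn)^m)M$ with $V_n^{\otimes m} \otimes M$ by
\begin{equation}\label{iterate}
  \gamma_1 \otimes \dotsb \otimes \gamma_m \otimes v \mapsto \gamma_1e_n \otimes \gamma_1\gamma_2e_n \otimes \dotsb \otimes \gamma_1 \dotsm \gamma_m e_n \otimes \gamma_1 \dotsm \gamma_m v.
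\end{equation}
We obtain a strict monoidal functor $\Omega \colon \Heis_{\up\dn}(G) \to \cE$. For $f$ in $\Par(G)$, we have
\begin{equation}\label{compat}
  \Omega\Psi(f) = F(f).
\end{equation}
Indeed, \cite[Th.~8.1]{NS21b} says that the two sides agree on the trivial module. Applying this to $f \otimes 1_{\V^n}$ shows that they agree on $V_n^{\otimes n}$. This module has the regular module $\Z X_n^{(n)}$ as a summand, so by naturality they agree on all modules.

\begin{prop}\label{Himage}
The functor $\Omega$ maps $\Hom_{\Heis(G)}((\up\dn)^m,\one)$ isomorphically onto the span of the $\varphi_{N,w,a}$ of length $m$.
\end{prop}

\begin{proof}
We first compute $\Theta(K_{r,w})$ using \eqref{ident}. The $N-r$ nested cups send $u \otimes v$ to the sum of $u' \otimes v$ over all extensions $u' \in X_n^{(N)}$ of $u$. Next, $w$ acts on $R_n \otimes_{R_{n-N}} M$ by right multiplication of the first factor by $(u_0)_*(w)^{-1}$. Finally, $d^{(N)}$ sends $\gamma \otimes v$ to $\gamma v$. Therefore
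\begin{equation}\label{Kact}
  \Theta(K_{r,w})(u \otimes v) = \sum_{u' \in X_n^{(N)},\ u'|_{X_r} = u} u'_*(w^{-1})\,v.
\end{equation}

Now let $j \colon \up^r\dn^r \to (\up\dn)^m$ be a standard inclusion, with corresponding projection $\pi_j$. Applying $p$ or $d'$ to a word raises neither its largest nor its smallest region label. So all regions of $j$ have labels between $n-r$ and $n$. The formulas for $\iota$, $c$, and the tokens then show that $\Theta(j)$ sends $1 \otimes 1$ to a pure tensor of elements of $(u_0)_*(G_r)$, given by elements of $G_r$ that do not depend on $n$. By \eqref{iterate}, there are $a_j \in X_r^m$ and $\zeta_j \in G_r$ such that
\[
  \Theta(j)(u \otimes v) = u(a_j) \otimes u_*(\zeta_j)v, \qquad u \in X_n^{(r)}.
\]
The $\Theta(j)$ are the inclusions of a direct sum decomposition. Taking $M$ trivial, we see that the maps $u \mapsto u(a_j)$ are injective and that their images partition $X_n^m$, for every $n$. So the $a_j$ are full, and we may take them as the types of length $m$. Hence $\Theta(\pi_j)$ sends $u(a_j) \otimes v$ to $u \otimes u_*(\zeta_j)^{-1}v$ and kills tuples of other types. With \eqref{Kact}, this gives
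\[
  \Omega(K_{r,w}\,\pi_j) = \varphi_{N,\,w^{-1}\zeta_j^{-1},\,a_j}.
\]

Let $j$ and $N$ vary, and let $w$ run over representatives for $G_N$ modulo conjugation by the pointwise stabilizer of $X_r$. By Proposition~\ref{Hspan}, the $K_{r,w}\pi_j$ span $\Hom((\up\dn)^m,\one)$. This stabilizer is also the stabilizer of $a_j$, and it commutes with $\zeta_j$. So the triples $(N,w^{-1}\zeta_j^{-1},a_j)$ run through each affine $G$-partition exactly once. The result now follows from the linear independence in Proposition~\ref{action}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{basis} and Propositions~\ref{action} and~\ref{Himage}, the functors $F$ and $\Omega$ are injective, with the same image, on morphisms to the unit object. By \eqref{compat}, they agree on the morphisms exhibiting $\V$ and $\up\dn$ as self-dual. So the same holds on all morphism spaces. Thus $\widehat\Psi := \Omega^{-1}F$ is an isomorphism of strict monoidal categories, and it extends $\Psi$ by \eqref{compat}.

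It remains to compute $\widehat\Psi(\theta)$. Put $\omega = dp + \sum_g d'g_2$, viewed as a map $R_n \to R_{n-1}$. For $\alpha,\beta \in G_{n-1}$, it sends $\alpha s_{n-1}\beta$ to $\alpha\beta$ and $g^{(n)}\beta$ to $\beta$. In both cases, $\omega(\gamma) = \sigma_{e_n,\gamma e_n}\gamma$. So $d_1\omega_2$ sends $\gamma_1 \otimes \gamma_2 \otimes v$ to $\sigma_{\gamma_1e_n,\gamma_1\gamma_2e_n}\gamma_1\gamma_2v$. By \eqref{iterate}, this is $F(\theta)$.
\end{proof}

\begin{cor}\label{image}
Over any commutative ring, $\Psi$ maps $\Hom_{\Par(G)}(\V^m,\one)$ isomorphically onto the direct summand of $\Hom_{\Heis(G)}((\up\dn)^m,\one)$ with basis the $\widehat\Psi(D_{N,1,a})$.
\end{cor}

\begin{proof}
The morphisms $D_{N,1,a} = \mor{\varnothing}{a}{N}$ span $\Hom_{\Par(G)}(\V^m,\one)$ by Lemma~\ref{bracket}. Now apply Theorems~\ref{basis} and~\ref{main}.
\end{proof}

For trivial $G$, Theorem~\ref{main} and the fullness theorem of \cite{CDV21} show that Definition~\ref{APardef} is a presentation of the affine partition category of \cite{BV22}.

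\section{Frobenius Heisenberg categories}\label{sec:Frob}

From now on, $\kk$ is a field of characteristic zero and $A$ is a finite-dimensional $\kk$-algebra with a nondegenerate symmetric trace $\tr$. The letters $a,b$ now denote elements of $A$. Fix a basis $B$ of $A$, with dual basis $\{b^\vee\}$. Sums over $b$ or $b'$ run over $B$. The element $\tau := \sum_b b \otimes b^\vee$ is symmetric, and
\begin{equation}\label{teleport}
  \sum_b ab \otimes b^\vee = \sum_b b \otimes b^\vee a, \qquad \sum_b ba \otimes b^\vee = \sum_b b \otimes ab^\vee.
\end{equation}

We recall what we need about $\Heis_k(A)$ from \cite{Sav19,BSW21}. Reflection in a horizontal axis, with suitable signs, is an isomorphism $\Heis_k(A) \cong \Heis_{-k}(A)^{\mathrm{op}}$ that interchanges $\up$ and $\dn$. We therefore take $k = -\ell$ with $\ell \ge 0$.

The category $\Heis_{-\ell}(A)$ is strictly pivotal. It is generated by $s,c,d,c',d'$ as before, tokens $a \in \End(\up)$ for $a \in A$, and a \emph{dot} $x \in \End(\up)$. The dot and tokens define an algebra homomorphism $A[x] \to \End(\up)$. On a downward strand, $f \in A[x]$ denotes the rotated morphism. Define
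\[
  \ccw(f) := d'f_2c, \qquad \cw(f) := df_1c', \qquad B_\ell := \{x^rb : 0 \le r < \ell,\ b \in B\}.
\]
With $\iota$, $p$, and $\bar s$ as in Section~\ref{sec:Heis}, we have
\begin{gather}
  s^2 = 1, \qquad s_1s_2s_1 = s_2s_1s_2, \qquad a_1s = sa_2, \qquad x_1s - sx_2 = \tau, \label{F1}\\
  p\iota = 1, \qquad pc = \delta_{\ell,0}\,c', \label{F2}\\
  \ccw(x^ra) = \delta_{r,\ell-1}\tr(a) \qquad (0 \le r < \ell). \label{F3}
\end{gather}
In particular, \eqref{pitch} holds. Moreover, $\iota$ and the $f_2c$, $f \in B_\ell$, are the inclusions of a direct sum decomposition of $\dn\up$. The category $\Heis(G)$ is obtained from $\Heis_{-1}(\kk G)$ by identifying the dot with the right curl.

We use the following \emph{basis theorem} \cite[Th.~7.2]{BSW21}. The algebra $\End(\one)$ is a polynomial algebra on the $\ccw(x^ra)$, where $r \ge \ell$ and $a$ runs over a basis of $A/[A,A]$. Each morphism space is a free right $\End(\one)$-module. To get a basis, choose for each matching of incoming with outgoing endpoints one diagram without closed strands, self-crossings, or double crossings. Then put an element $x^rb$, with $r \ge 0$ and $b \in B$, at the end of each strand. In addition, by the infinite Grassmannian relation of \cite{BSW21}, $\cw(x^ra)$ equals $\pm\ccw(x^{r+2\ell}a)$ plus a polynomial in counterclockwise loops with fewer dots.

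Consider the matrix $\Gamma = (\ccw(ff'))_{f,f' \in B_\ell}$. By \eqref{F3}, it is block anti-triangular, with the invertible scalar matrix $(\tr(bb'))$ on the antidiagonal. So it has an inverse, whose entries are polynomials in the $\ccw(x^ra)$ with $r \le 2\ell-2$. Define
\begin{equation}\label{q}
  q := 1 - \sum_{f,f' \in B_\ell} f_2\,c\,(\Gamma^{-1})_{f,f'}\,d'f'_2 \in \End(\dn\up).
\end{equation}

\begin{lem}\label{basic}
The following hold in $\Heis_{-\ell}(A)$.
\begin{enumerate}
  \item $px_2 - x_1p = \sum_b b_1\,c'\,d'\,b^\vee_2$.
  \item For $f \in B_\ell$, we have $pf_2c = 0$, $d'f_2\iota = 0$, and $pf_2\iota = f_1$. Also $px_2^\ell c = c'$.
  \item $\iota p = q$.
  \item If $\ell \ge 1$, then for $r \ge 0$,
  \begin{equation}\label{slide}
    1_\up \otimes \ccw(x^ra) = \ccw(x^ra) \otimes 1_\up - \sum_{i+j=r-2}(j+1) \sum_{b,b'} \ccw(x^iabb') \otimes x^jb^\vee b'^\vee.
  \end{equation}
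\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is a rotation of $sx_1 - x_2s = \tau$. Iterating it gives
\[
  px_2^r = x_1^rp + \sum_{i+j=r-1}\sum_b (x^ib)_1\,c'\,d'\,(x^jb^\vee)_2.
\]
Composing with $c$ and using \eqref{F2} and \eqref{F3} gives the first and last identities of (b). The second is a rotation of the first. The third then follows by composing the displayed formula with $\iota$. For (c), both $\iota p$ and $q$ fix $\iota$ and kill the $f_2c$, $f \in B_\ell$.

For (d), put $f = x^ra$. By \eqref{F1},
\begin{equation}\label{sfs}
  sf_2s = f_1 - \sum_{i+j=r-1}\sum_b (x^iab)_1(x^jb^\vee)_2\,s.
\end{equation}
By \eqref{F2} and \eqref{pitch}, we have $1_\up \otimes \ccw(f) = d'_2p_1f_3\iota_1c_2 = d'_1s_2f_3s_2c_1$. This is \eqref{sfs} with its first strand closed up on the left. Now substitute $x_1^is = sx_2^i + \sum_{i'+j'=i-1}x_1^{i'}\tau x_2^{j'}$. The terms that still contain a crossing vanish, since the left curl is zero by \eqref{F2}. The remaining terms give \eqref{slide}.
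\end{proof}

\section{Presentation at arbitrary central charge}\label{sec:triple}

Consider words in which $\up$ and $\dn$ alternate. We shade the regions lying to the right of $\up$, or equivalently to the left of $\dn$. The empty word has two versions, $\one_\circ$ (unshaded) and $\one_\bullet$ (shaded). These words and all morphisms of $\Heis_k(A)$ between them form a strictly pivotal $2$-category $\Heis_k^\alt(A)$ with two objects, that is, a shaded planar algebra. The endomorphism categories of the two objects are the full monoidal subcategories generated by $\up\dn$ and by $\dn\up$.

In a presentation of such a $2$-category, $2$-morphisms are linear combinations of isotopy classes of shaded planar diagrams in the generators, and relations may be applied inside any disc. Note that the loops $\ccw(f)$ then lie in shaded regions, and the loops $\cw(f)$ lie in unshaded ones.

\begin{defin}\label{Tdef}
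Let $\cT_\ell(A)$ be the strictly pivotal $2$-category of this kind generated by
\[
  x,\ a \in \End(\up), \qquad t \in \End(\up\dn\up), \qquad z_r(a) \in \End(\one_\circ) \qquad (a \in A,\ \ell \le r < 2\ell),
\]
subject to the following relations.
\begin{enumerate}[label=(T\arabic*)]
  \item\label{T1} The dot and tokens define an algebra homomorphism $A[x] \to \End(\up)$, each $z_r$ is linear and vanishes on $[A,A]$, and \eqref{F3} holds. We may thus define $q$ by \eqref{q}.
  \item\label{T2} The generator $t$ is invariant under rotation by two boundary points. We write $\bar t \in \End(\dn\up\dn)$ for its rotation by one boundary point.
  \item\label{T3} $a_1t = ta_3$ \ and \ $x_1t - tx_3 = \sum_b b_1\big( b^\vee_3q_2 - q_2c'_1d'_2b^\vee_3 \big)$.
  \item\label{T4} $tc_2 = \delta_{\ell,0}\,c'_1$ \ and \ $tc'_1 = q_2x_3^\ell c_2$.
  \item\label{T5} $t_1\bar t_2 = \bar t_2t_1$ in $\End(\up\dn\up\dn)$, \ and \ $q_3\bar t_1t_2q_1 = q_1t_2\bar t_1q_3$ in $\End(\dn\up\dn\up)$.
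  \item\label{T6} For $\ell \le r < 2\ell$,
  \[
    1_\up \otimes \ccw(x^ra) = z_r(a) \otimes 1_\up - \sum_{i+j=r-2}(j+1)\sum_{b,b'} z_i(abb') \otimes x^jb^\vee b'^\vee,
  \]
  where $z_i(a) := \delta_{i,\ell-1}\tr(a)$ for $0 \le i < \ell$.
\end{enumerate}
\end{defin}

It is enough to use tokens from $B$, so this presentation is finite.

\begin{theo}\label{general}
For every $\ell \ge 0$, there is an isomorphism $\Xi \colon \cT_\ell(A) \to \Heis^\alt_{-\ell}(A)$ that preserves dots, tokens, cups, and caps, with
\[
  \Xi(t) = \iota_2s_1p_2 =
  \begin{tikzpicture}[anchorbase]
    \draw[->] (-0.5,-0.5) -- (0.5,0.5);
    \draw[->] (0.5,-0.5) -- (-0.5,0.5);
    \draw[<-] (0,-0.5) to[out=45,in=down] (0.4,0) to[out=up,in=-45] (0,0.5);
  \end{tikzpicture}
  \ , \qquad \Xi(z_r(a)) = \ccw(x^ra).
\]
Reversing $2$-morphisms and interchanging the two shadings gives a presentation of $\Heis_\ell^\alt(A)$. Thus $\Heis_k^\alt(A)$ is finitely presented for every $k \in \Z$.
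\end{theo}

The second assertion follows from the first by the reflection isomorphism. To prove the first, we show that $\Xi$ is well defined, that it is full, and that the morphism spaces of $\cT_\ell(A)$ are not too large.

\begin{prop}\label{welldef}
The $2$-functor $\Xi$ is well defined.
\end{prop}

\begin{proof}
We omit $\Xi$ from the notation. Relation \ref{T1} is clear, and \ref{T6} is \eqref{slide}. The diagram for $t$ consists of three strands bounding a cyclically oriented triangle. So \ref{T2} holds by isotopy, and $\bar t = \iota_1\bar s_2p_1$.

\medskip\noindent\emph{Relations \ref{T3}}: Tokens slide through crossings, which gives the first relation. By \eqref{F1} and Lemma~\ref{basic}(a),
\[
  x_1t = \iota_2s_1x_2p_2 + \iota_2\tau_1p_2 = tx_3 - \sum_b b_1\iota_2s_1c'_2d'_2b^\vee_3 + \sum_b b_1b^\vee_3q_2.
\]
By \eqref{pitch}, $\iota_2s_1c'_2 = \iota_2p_2c'_1 = q_2c'_1$. This gives the second relation.

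\medskip\noindent\emph{Relations \ref{T4}}: We have $tc_2 = \delta_{\ell,0}\,\iota_2s_1c'_2 = \delta_{\ell,0}\,q_2c'_1$, and $q=1$ when $\ell=0$. Also, by Lemma~\ref{basic}(b),
$tc'_1 = \iota_2s_1s_1c'_2 = \iota_2c'_2 = \iota_2p_2x_3^\ell c_2 = q_2x_3^\ell c_2$.

\medskip\noindent\emph{Relations \ref{T5}}: Since $p\iota=1$, both sides of the first relation equal $\iota_2s_1\bar s_3p_2$. For the second, define $y := p_1s_2\iota_1$ and $\bar y := p_3\bar s_2\iota_3$ in $\End(\up\dn\up\dn)$. By the interchange law and $p\iota=1$,
\[
  q_3\bar t_1t_2q_1 = \iota_1\iota_3\,\bar y y\,p_1p_3, \qquad q_1t_2\bar t_1q_3 = \iota_1\iota_3\,y\bar y\,p_1p_3.
\]
So it suffices to show that $y$ and $\bar y$ commute. We check this on each summand of the middle factor $\dn\up$.

By \eqref{pitch} and its rotations, $y\iota_2 = \iota_2s_1$ and $\bar y\iota_2 = \iota_2\bar s_3$. Hence $y\bar y\iota_2 = \bar yy\iota_2$. Now let $f = x^ra$ with $r<\ell$. Then $yf_3c_2 = p_1s_2f_3s_2c_1$. Substitute \eqref{sfs}, replace $s_2c_1$ by $\iota_1c_2$ in the terms of the sum, and use Lemma~\ref{basic}(b) and \eqref{teleport}. This gives the first formula below, and the mirror image computation gives the second:
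\[
  yf_3c_2 = -\sum_{i+j=r-1}\sum_b (x^ib)_1(x^jb^\vee a)_3\,c_2, \qquad
  \bar yf_3c_2 = -\sum_{i+j=r-1}\sum_b (x^ib)_4(x^jab^\vee)_3\,c_2.
\]
The morphism $y$ does not involve the fourth strand, and $\bar y$ does not involve the first. So both $y\bar yf_3c_2$ and $\bar yyf_3c_2$ equal
\[
  \sum_{i+j+h=r-2}\ \sum_{b,b'} (x^ib)_1(x^hb^\vee ab'^\vee)_3(x^jb')_4\,c_2. \qedhere
\]
\end{proof}

For $n \ge 1$, define the \emph{bubbles of degree $n$} in $\cT_\ell(A)$ to be
\[
  \beta_n^\bullet(a) := \ccw(x^{n+\ell-1}a), \qquad
  \beta_n^\circ(a) := \begin{cases} z_{n+\ell-1}(a) & \text{if } n \le \ell, \\ \cw(x^{n-\ell-1}a) & \text{if } n > \ell. \end{cases}
\]
They depend only on the class of $a$ in $A/[A,A]$. As $n$ varies and $a$ runs over a basis of this space, $\Xi$ maps each of the two families to a set of free polynomial generators of $\End(\one)$. This follows from the basis theorem and the infinite Grassmannian relation.

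\begin{prop}\label{full}
The $2$-functor $\Xi$ is surjective on $2$-morphisms.
\end{prop}

\begin{proof}
Let $\cS$ be the image of $\Xi$. We have just seen that it contains $\End(\one_\circ)$ and $\End(\one_\bullet)$. By rotation, it suffices to show that $\Hom((\up\dn)^m,\one) \subseteq \cS$ for $m \ge 1$. We use induction on $m$.

For $r \ge 1$, let $\pi^{(r)} \colon (\up\dn)^r \to \up^r\dn^r$ be the composite of crossings $p$ that moves each $\up$ to the left past the $\dn$'s. Let $j^{(r)}$ be the reverse composite of crossings $\iota$. Let $H_r \subseteq \End(\up^r\dn^r)$ be the subalgebra generated by upward crossings, downward crossings, dots, tokens, and $\End(\one) \otimes 1$. We claim that
\begin{equation}\label{lift}
  \text{for each } h \in H_r \text{ there is } \hat h \in \cS \text{ with } h\pi^{(r)} = \pi^{(r)}\hat h.
\end{equation}
By \eqref{F1}, it suffices to check this for crossings, for $\End(\one) \otimes 1$, and for dots and tokens on the first and last strands. These two strands are not involved in $\pi^{(r)}$, so only crossings need attention. In $\pi^{(r)}$ we may apply $p_{2i}$ first. Then $p\iota=1$ and the rotated braid relation give $\pi^{(r)}t_{2i-1} = s_i\pi^{(r)}$ and $\pi^{(r)}\bar t_{2i} = \bar s_{r+i}\pi^{(r)}$. This proves \eqref{lift}.

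Next we claim that
\begin{equation}\label{corner}
  \varphi - \varphi\,j^{(m)}\pi^{(m)} \in \cS \qquad \text{for all } \varphi \in \Hom((\up\dn)^m,\one).
\end{equation}
Put $E_r = j^{(r)}\pi^{(r)} \otimes 1 \in \End((\up\dn)^m)$, so that $E_1=1$. We pass from $\pi^{(r)}$ to $\pi^{(r+1)}$ by applying $p_{r+1} \dotsm p_{2r}$. Using $\iota p = q$ and \eqref{q} once for each of these crossings, we can write $E_r - E_{r+1}$ as a sum of morphisms that factor through
\[
  d'_i\,f_i\,p_{i+1} \dotsm p_{2r}\,(\pi^{(r)} \otimes 1), \qquad r < i \le 2r,\ f \in B_\ell.
\]
Here $f$ sits on the downward leg of the cap, so it commutes with the $p$'s. By isotopy, $d'_ip_{i+1} \dotsm p_{2r} = d'_{2r}\bar s_{2r-1} \dotsm \bar s_i$. So the displayed morphism is $d'_{2r}(h\pi^{(r)} \otimes 1) = d'_{2r}(\pi^{(r)}\hat h \otimes 1)$ for some $h \in H_r$. Since $\pi^{(r)}$ does not involve strand $2r$, this factors through
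\[
  d'_{2r}(\hat h \otimes 1) \colon (\up\dn)^m \to (\up\dn)^{m-1},
\]
which lies in $\cS$. By the induction hypothesis, $\varphi(E_r - E_{r+1}) \in \cS$. Summing over $r$ proves \eqref{corner}.

Finally, $d^{\otimes m}j^{(m)}$ is isotopic to $m$ nested caps precomposed with a permutation of the upward strands. So the basis theorem gives $\varphi j^{(m)} = d^{\otimes m}j^{(m)}h$ for some $h \in H_m$. Then
\[
  \varphi\,j^{(m)}\pi^{(m)} = \big( d^{\otimes m}j^{(m)}\pi^{(m)} \big)\hat h.
\]
This lies in $\cS$, by \eqref{corner} applied to $d^{\otimes m}$. Another application of \eqref{corner} gives $\varphi \in \cS$.
\end{proof}

We now turn to spanning sets in $\cT_\ell(A)$.

\begin{lem}\label{bubbles}
In $\cT_\ell(A)$, the difference $\beta_n^\circ(a) \otimes 1_\up - 1_\up \otimes \beta_n^\bullet(a)$ is a polynomial in the dot, tokens, and bubbles of degree less than $n$ on either side. Hence, by induction, bubbles can be moved across a strand in either direction, at the cost of adding dots and tokens to it.
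\end{lem}

\begin{proof}
For $n \le \ell$, this is \ref{T6}. Suppose that $N := n-1 \ge \ell$. We prove the rotated statement in $\End(\dn)$, writing $\equiv$ for equality up to such polynomials. Let $\Tr_L$ and $\Tr_R$ close up the leftmost and rightmost strands, and put
\[
  Z(f,f') := \Tr_L\Tr_R(f_1f'_3t) \in \End(\dn), \qquad f,f' \in A[x].
\]
Rotating \ref{T4} gives $\Tr_L(t) = \delta_{\ell,0}1_{\dn\up}$ and $\Tr_R(t) = \xi \otimes 1_\dn$, where $\xi \in \End(\up)$ is a rotation of $qx_2^\ell c$. By \eqref{q}, $\xi - x^\ell$ is a combination of elements of $B_\ell$ whose coefficients are polynomials in shaded bubbles of degree at most $\ell$. Therefore
\begin{equation}\label{ends}
  Z(x^Na,1) \equiv \beta_n^\bullet(a) \otimes 1_\dn, \qquad Z(a,x^N) = \delta_{\ell,0}\,1_\dn \otimes \beta_n^\circ(a).
\end{equation}
On the other hand,
\[
  Z(x^Na,1) - Z(a,x^N) = \sum_{i+j=N-1}\Tr_L\Tr_R\big( (x^ia)_1x_3^j\,(x_1t - tx_3) \big).
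\]
Substitute \ref{T3} and expand $q$ using \eqref{q}. The term $\sum_b b_1b_3^\vee$ contributes
\[
  \sum_{i+j=N-1}\sum_b \ccw(x^iab) \otimes 1_\dn \otimes \cw(x^jb^\vee) \equiv (1-\delta_{\ell,0})\,1_\dn \otimes \beta_n^\circ(a).
\]
Indeed, the terms with $i<\ell-1$ vanish, those with $i \ge \ell$ involve only bubbles of degree at most $N$, and the term $i=\ell-1$ is present exactly when $\ell \ge 1$. Every other contribution consists of a decorated strand, an entry of $\Gamma^{-1}$ (or none), and at most one counterclockwise loop with at most $N+\ell-2$ dots. So it is $\equiv 0$. Comparing with \eqref{ends} gives $\beta_n^\bullet(a) \otimes 1_\dn \equiv 1_\dn \otimes \beta_n^\circ(a)$.
\end{proof}

We draw $t$ as a point where three strands cross. By \ref{T2}, this is unambiguous. Forgetting dots, tokens, and the $z_r(a)$, a diagram in $\cT_\ell(A)$ becomes a \emph{triple diagram}: a shaded diagram of curves in a disc, all of whose intersections are triple points. If it has $2m$ boundary points, it determines one of the $m!$ matchings of incoming with outgoing endpoints.

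Thurston \cite[Th.~3, Th.~6, \S3]{Thu17} proved the following. Each matching $\mu$ is realized by a triple diagram $D_\mu$ that has no closed strands and has the least possible number of triple points. Moreover, any triple diagram with matching $\mu$ can be transformed into $D_\mu$ by a sequence of moves of three kinds:
\begin{enumerate}[label=(\roman*)]
  \item the $2 \leftrightarrow 2$ moves, which exchange $t_1\bar t_2$ with $\bar t_2t_1$, or $\bar t_1t_2$ with $t_2\bar t_1$;
  \item the $1 \to 0$ moves, which remove a triple point bounding an empty monogon;
  \item deletion of a circle with no crossings and empty interior.
\end{enumerate}

\begin{prop}\label{Tspan}
Fix the boundary of a morphism space of $\cT_\ell(A)$ and a region touching the boundary of the disc. The space is spanned by the diagrams $D_\mu$, with an element $x^rb$ at the end of each strand and a monomial in bubbles in the chosen region.
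\end{prop}

\begin{proof}
For a triple diagram $D$ with $n$ triple points, let $S(D)$ be the span of all its decorations by dots, tokens, and bubbles. We use induction on $n$, and work modulo diagrams with fewer than $n$ triple points. By Lemma~\ref{bubbles}, bubbles can be moved out of any region into a neighbouring one. By \ref{T3} and its rotations, dots and tokens slide along strands. So we can clear all decorations from the site of a move, and $S(D_\mu)$ is spanned by the stated elements. It remains to examine the three moves.

In move (iii), the decorated circle is a scalar or a bubble, so $S(D)$ is contained in the span for the new diagram. If move (ii) applies to $D$, then $S(D)=0$ by \ref{T4} and its rotations, which cover all six monogons at a triple point. The first move in (i), whose bigon is unshaded, preserves $S(D)$ by the first relation in \ref{T5}.

For the second move in (i), expand each $q$ in the second relation of \ref{T5} using \eqref{q}. The leading terms are $\bar t_1t_2$ and $t_2\bar t_1$. In each of the other terms, a cup or cap joins the two triple points by a third edge. The three edges bound one shaded and one unshaded bigon. Apply the first move in (i) to the unshaded bigon. Both ends of the remaining edge are then attached to the same triple point, and the shaded bigon has become a monogon. So these terms vanish, and the second move in (i) also preserves $S(D)$. The result follows from Thurston's theorem.
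\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
By Propositions~\ref{welldef} and~\ref{full}, it remains to prove that $\Xi$ is injective on each morphism space. For an empty boundary, Proposition~\ref{Tspan} shows that the space is spanned by monomials in bubbles, and their images are linearly independent.

Suppose there are $2m>0$ boundary points. After a rotation, we may assume that the rightmost region is shaded. Let $\Lambda$ be the polynomial algebra on $m$ variables, which act by dots at the outgoing endpoints, and on the $\beta_n^\bullet(a)$, which act in the rightmost region. Here $n \ge 1$ and $a$ runs over a basis of $A/[A,A]$. By Proposition~\ref{Tspan}, the morphism space in $\cT_\ell(A)$ is generated over $\Lambda$ by $m!\,(\dim A)^m$ elements. By the basis theorem, the corresponding space in $\Heis_{-\ell}(A)$ is a free $\Lambda$-module of rank $m!\,(\dim A)^m$. The map $\Xi$ is $\Lambda$-linear and surjective. A surjective endomorphism of a free module of finite rank over a commutative ring is bijective. So the generators map to a basis, and $\Xi$ is injective.
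\end{proof}

\end{document}
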